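\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\ke}{\mathcal E}
\newcommand{\ko}{\mathcal O}
\newcommand{\kq}{\mathcal Q}
\newcommand{\kt}{\mathcal T}
\newcommand{\kn}{\mathcal N}

\title[Ample bundles with small Chern numbers]
{Ample and globally generated vector bundles with small Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We disprove, in every dimension $n\geq 2$, Ballico's conjecture that
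$\ko_{\IP^n}(1)^{\oplus r}$ minimises the Chern numbers of ample and globally
generated bundles of rank $r$. The true minima grow linearly in $r$, rather
than like $r^n$. On surfaces we find the exact minima of $c_1^2$ and
$c_1^2-c_2$; for $r\geq 4$ they are attained only on K3 surfaces.

As a consequence we classify the smooth triple covers of $\IP^3$ which are
scrolls over a surface.
\end{abstract}
\subjclass[2020]{14J60, 14E20, 14J28}
\keywords{ample vector bundles, Chern numbers, branched covers, K3 surfaces}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Chern numbers of an ample vector bundle are positive \cite{FL}, and one
would like to know how small they can be. If the bundle $\ke$ is also globally
generated and has rank $r$, then its degree on any curve is at least $r$, the
degree of $\ko(1)^{\oplus r}$ on a line. In 1989 Ballico proposed the following
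extension to higher dimensions \cite{Ballico}.

\begin{conj}[Ballico]
Let $\ke$ be an ample and globally generated bundle of rank $r$ on a complete
variety $X$ of dimension $n$. If $i_1+\dots+i_k=n$ and $0<i_t\leq r$, then
\begin{equation}\label{eq: conj}
 c_{i_1}(\ke)\cdots c_{i_k}(\ke)\geq \binom r{i_1}\cdots\binom r{i_k},
\end{equation}
with equality only for $(X,\ke)=(\IP^n,\ko(1)^{\oplus r})$.
\end{conj}

In particular one should have $c_1(\ke)^n\geq r^n$. Ballico proved the
conjecture for direct sums of line bundles, and in rank two for the numbers
$c_2^k$ and $c_1c_2^k$. Inequalities of this kind for very ample bundles were
obtained by Beltrametti, Schneider and Sommese \cite{BSS}.

We show that the conjecture fails, even in its order of magnitude. Our bundles
are quotients of trivial bundles, and in Section~\ref{sect: quotients} we
recall how their ampleness is read off from the kernel. In
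Section~\ref{sect: asymptotics} we take the kernel to be a split bundle on an
abelian variety and prove the following.

\begin{main}[Proposition \ref{prop: lower} and Theorem \ref{thm: abelian}]
For each $n\geq2$ there is a constant $C_n$ such that, for every $r\geq n$, some
abelian variety of dimension $n$ carries an ample and globally generated bundle
of rank $r$ with all Chern numbers at most $C_nr$.

On the other hand, all Chern numbers of an ample and globally generated bundle
of rank $r\geq n$ on a smooth projective $n$-fold are at least $r-n+1$.
\end{main}

Thus for large $r$ a single bundle violates all the inequalities
\eqref{eq: conj}. Counterexamples of small rank are given in
Section~\ref{sect: K3}, beginning with rank $4$ on a K3 surface; see
Table~\ref{tab}. These bundles are well known from the work of Lazarsfeld
\cite{Laz86} and Mukai \cite{Mukai}, and in rank two their ampleness was
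observed by Beauville \cite{Beauville}. In Section~\ref{sect: surfaces} we show
that they are extremal.

\begin{table}[t]
\caption{Invariants of two bundles of rank $r$ on surfaces}\label{tab}
\begin{tabular}{cccc}
\toprule
 & $\ko_{\IP^2}(1)^{\oplus r}$ & K3 surface of genus $2r$
 & the latter is smaller for\\
\midrule
$c_1^2$ & $r^2$ & $4r-2$ & $r\geq4$\\
$c_2$ & $r(r-1)/2$ & $3r-3$ & $r\geq7$\\
$c_1^2-c_2$ & $r(r+1)/2$ & $r+1$ & $r\geq3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{main}[Proposition \ref{prop: K3}, Theorems \ref{thm: c1} and \ref{thm: segre}]
Let $\ke$ be ample and globally generated of rank $r\geq2$ on a smooth
projective surface $X$, with $(X,\ke)\not\cong(\IP^2,\ko(1)^{\oplus r})$. Then
\[ c_1(\ke)^2\geq 4r-2\qquad\text{and}\qquad c_1(\ke)^2-c_2(\ke)\geq r+1.\]
Equality in either of these forces $X$ to be a K3 surface, and both bounds are
attained for every $r$.
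\end{main}

The second inequality is a known consequence of Lazarsfeld's Barth-type theorem
\cite{Laz80}; our contribution there is the case of equality. In rank two this
case amounts to classifying the triple covers of $\IP^3$ which are scrolls over
a surface, a problem left open by Lanteri and Novelli in \cite{LN10,LN23}. They
showed that only $\IP^2\times\IP^1$ occurs if the threefold is Fano or the
surface is $\IP^2$. In Section~\ref{sect: solids} we prove that there is exactly
one further family, coming from sextic K3 surfaces.

We do not determine the best constant $C_n$, nor the exact minimum of $c_2$ on
surfaces.

\subsection*{Notation and conventions}
From now on $X$ is a smooth connected complex projective variety of dimension
$n\geq 1$. We write $\IP(\ke)$ for the bundle of rank one quotients, and $|V|$
for the space of lines in a vector space $V$. Segre classes are defined by
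$s(\ke)=c(\ke^\vee)^{-1}$, so $s_2=c_1^2-c_2$ and $s_n(\ke)$ is the degree of
$\ko_{\IP(\ke)}(1)$. The coefficient of $t^m$ in a power series $P$ is $[t^m]P$.

\section{Ample quotients of trivial bundles}\label{sect: quotients}
\subsection{The associated cover}
We begin with a standard description of ampleness.

\begin{prop}\label{prop: ample}
Consider an exact sequence of vector bundles
\begin{equation}\label{eq: main}
0\to\ke^\vee\to V\otimes\ko_X\to\kq\to0.
\end{equation}
Then $\ke$ is ample if and only if every non-zero $v\in V$, regarded as a
section of $\kq$, has finitely many zeros.

Every ample and globally generated bundle of rank $r$ fits into such a sequence
with $\dim V=r+n$. In this case there is a finite surjective morphism
$f\colon\IP(\ke)\to|V|$ of degree $s_n(\ke)=c_n(\kq)$.
\end{prop}
\begin{proof}
The surjection $V^\vee\otimes\ko_X\to\ke$ identifies
\begin{equation}\label{eq: incidence}
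\IP(\ke)=\{(x,[v])\mid v(x)=0\}\subset X\times|V|.
\end{equation}
The second projection $f$ satisfies $f^*\ko(1)=\ko_{\IP(\ke)}(1)$, so $\ke$ is
ample exactly when $f$ is finite. The fibre over $[v]$ is the zero locus of $v$.
For the second part, an ample and globally generated line bundle on a variety
of dimension $r+n-1$ is generated by $r+n$ sections.
\end{proof}

\begin{lem}\label{lem: curves}
Let $\ke$ be ample and globally generated of rank $r$ and let $\Gamma\subset X$
be an irreducible curve. Then $c_1(\ke).\Gamma\geq r$, and equality implies that
$\Gamma$ is rational.
\end{lem}
\begin{proof}
By Proposition \ref{prop: ample}, applied on the normalisation of $\Gamma$, the
pullback of $\det\ke$ has at least $r+1$ independent sections.
\end{proof}

\begin{thm}[Lazarsfeld \cite{Laz80}]\label{thm: Laz}
If $Y$ is smooth and connected and $f\colon Y\to\IP^N$ is finite and surjective
of degree $d$, then $f^*\colon H^i(\IP^N,\IC)\to H^i(Y,\IC)$ is an isomorphism
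for $i\leq N+1-d$.
\end{thm}

\begin{cor}\label{cor: Laz}
If $\ke$ is ample and globally generated of rank $r\geq2$, then
$s_n(\ke)\geq n+r-1$. Equality implies $q(X)=0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm: Laz} to $Y=\IP(\ke)$, which has $b_2(Y)\geq2$ and
$b_1(Y)=b_1(X)$.
\end{proof}

\subsection{First lower bounds}
By \cite{FL}, a non-zero polynomial of degree $n$ in $c_1,\dots,c_r$ which is a
non-negative combination of Schur polynomials is positive on every ample bundle
of rank $r$. By Pieri's rule this applies to all monomials.

\begin{prop}\label{prop: lower}
If $\ke$ is ample and globally generated of rank $r\geq n$, then all its Chern
numbers are at least $r-n+1$.
\end{prop}
\begin{proof}
By Pieri's rule each monomial of degree $n$ is the sum of $c_n$ and a
non-negative combination of Schur polynomials. So it suffices to bound
$c_n(\ke)$.

Choose \eqref{eq: main} with $\dim V=r+n$. The map $V\to H^0(\kq)$ is injective,
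so the morphism $\IP(\kq)\to\IP(V)=\IP^{r+n-1}$ has non-degenerate image. Since
$s_n(\kq)=c_n(\ke)>0$, the image has dimension $2n-1$ and degree at most
$c_n(\ke)$. Its degree exceeds its codimension $r-n$.
\end{proof}

\begin{prop}
The inequalities \eqref{eq: conj} hold for $r=2$.
\end{prop}
\begin{proof}
In rank two $c_1s_m=s_{m+1}+c_2s_{m-1}$. Hence every Chern number is a universal
non-negative combination of the numbers $c_2^ls_m$ with $2l+m=n$. The common
zero locus of $l$ general sections of $\ke$ is smooth of dimension $m$, and it
is non-empty because $c_2^lc_1^m>0$. Corollary~\ref{cor: Laz} gives
$c_2^ls_m\geq m+1$, which is also clear for $m=0$. This is the value for
$\ko_{\IP^n}(1)^{\oplus2}$.
\end{proof}

\section{Asymptotics in the rank}\label{sect: asymptotics}
Fix $n\geq2$ and $D\geq1$. Let $(A,\theta)$ be a very general polarised abelian
variety of dimension $n$ and type $(1,\dots,1,D)$, so that $A$ has Picard number
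one. Let $M$ be a line bundle of class $3\theta$. It is very ample, with
\[ h^0(M)=3^nD,\qquad M^n=3^nn!\,D.\]
We embed $A$ by $|M|$. The finite group $K(M)$ of translations preserving $M$
acts on the ambient projective space. No non-empty proper linear subspace is
invariant, because the theta group acts irreducibly on $H^0(M)$; see
\cite[Ch.~6]{BL}. Put
\[\kappa=3^{n-1}(n-1)!,\]
which does not depend on $D$.

\begin{lem}\label{lem: components}
The intersection of $A$ with a linear subspace has at most $\kappa$ irreducible
components of positive dimension.
\end{lem}
\begin{proof}
By the hard Lefschetz theorem and the theorem on $(1,1)$-classes, the class of a
curve in $A$ is a rational multiple of $\theta^{n-1}$. In a suitable basis of
$H^1(A,\IZ)$ we have $\theta=\sum_{i<n}x_i\wedge y_i+D\,x_n\wedge y_n$, so
$\theta^{n-1}/(n-1)!$ is integral and indivisible. Every curve therefore has
degree at least $3\theta^n/(n-1)!=3nD$. Cutting with hyperplanes gives the same
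bound for all subvarieties of positive dimension.

By the refined B\'ezout theorem \cite[Example~8.4.2]{Fulton}, the degrees of the
irreducible components of a linear section add up to at most
$\deg A=\kappa\cdot3nD$.
\end{proof}

For a closed subset $Z\subset A$, let $h(Z)$ be the codimension in $H^0(M)$ of
the space of sections vanishing on $Z$. Thus $h(Z)-1$ is the dimension of the
linear span of $Z$. The main point is that even a curve imposes a fixed
proportion of all possible conditions.

\begin{lem}\label{lem: span}
If $Z\subset A$ is irreducible of dimension $j\geq1$, then
$h(Z)\geq h^0(M)/(\kappa+1)^{n-j}$.
\end{lem}
\begin{proof}
We use descending induction on $j$, the case $Z=A$ being clear. Let $j<n$. All
translates of $Z$ under $K(M)$ have the same value of $h$, and together they
span the ambient space. If there are at most $\kappa$ of them, then
$h^0(M)\leq\kappa\, h(Z)$ and we are done.

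Otherwise, let $\Lambda$ be the span of $\kappa+1$ distinct translates. By
Lemma~\ref{lem: components} one of them is not a component of $A\cap\Lambda$. It
thus lies in a component $Z'$ of dimension at least $j+1$, and
\[ (\kappa+1)h(Z)\geq\dim\Lambda+1\geq h(Z')
   \geq \frac{h^0(M)}{(\kappa+1)^{n-j-1}}.\qedhere\]
\end{proof}

\begin{lem}\label{lem: bad}
The sections of $M^{\oplus n}$ with infinitely many zeros form a closed cone
$B\subset H^0(M^{\oplus n})$ of codimension at least $h^0(M)/(\kappa+1)^{n-1}$.
\end{lem}
\begin{proof}
Closedness is semicontinuity of the fibre dimension. For $v=(v_1,\dots,v_n)$,
let $Z_i$ be the common zero locus of $v_1,\dots,v_i$, with $Z_0=A$. Then $B$ is
the union of the constructible sets $B_1,\dots,B_n$, where $v\in B_i$ means that
$i$ is the first index with $\dim Z_i>n-i$.

If $v\in B_i$, then $Z_{i-1}$ has pure dimension $n-i+1\geq1$ and $v_i$ vanishes
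on one of its components. For fixed $v_1,\dots,v_{i-1}$ this confines $v_i$ to
finitely many linear subspaces, whose codimension is bounded below by
Lemma~\ref{lem: span}.
\end{proof}

\begin{thm}\label{thm: abelian}
Let $r\geq n\geq2$ and $D=r(\kappa+1)^{n-1}$. Then the cokernel $\ke$ of a
general map
\[ (M^\vee)^{\oplus n}\to\ko_A^{\oplus(r+n)}\]
is an ample and globally generated bundle of rank $r$. All its Chern numbers are
at most $C_nr$, where $C_n=(3n)^n\,n!\,(\kappa+1)^{n-1}$.
\end{thm}
\begin{proof}
Let $\kq=M^{\oplus n}$ and let $V\subset H^0(\kq)$ be a general subspace of
dimension $r+n$. Since $\kq$ is globally generated, the locus where $V$ fails to
generate has codimension at least $r+1>n$, so it is empty. This gives a sequence
\eqref{eq: main}, whose dual is the presentation in the statement.

By Lemma \ref{lem: bad} the cone $B$ has codimension at least $3^nr\geq r+n$.
Hence $V\cap B=\{0\}$, and $\ke$ is ample by Proposition \ref{prop: ample}.

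Finally $c(\ke)=(1-M)^{-n}$, so $c_i(\ke)=\binom{n+i-1}{i}M^i$. As
$\binom{n+i-1}i\leq n^i$, every Chern number is at most $n^nM^n=C_nr$.
\end{proof}

\section{Examples on K3 surfaces}\label{sect: K3}
The constant $C_n$ is large. To reach small ranks we replace the split bundle
$\kq$ by a Lazarsfeld--Mukai bundle.

\begin{prop}\label{prop: K3}
Let $r\geq2$ and let $X$ be a K3 surface whose Picard group is generated by an
ample class $L$ with $L^2=4r-2$. Then $X$ carries an ample and globally
generated bundle $\ke$ of rank $r$ with $c_1(\ke)=L$ and $c_2(\ke)=3r-3$.
\end{prop}
\begin{proof}
We recall the construction from \cite{Laz86}. A smooth curve $C\in|L|$ has genus
$2r$. Since all members of $|L|$ are integral, every line bundle on $C$
satisfies $h^0\cdot h^1\leq 2r$ by \cite{Laz86}. By the existence theorem of
Brill--Noether theory \cite[Ch.~V]{ACGH} there is a line bundle $G$ on $C$ of
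degree $r+1$ with $h^0(G)\geq2$. The inequality forces $h^0(G)=2$ and
$h^1(G)=r$. Applied to $G(-x)$ and $G(x)$ for $x\in C$, it shows that $G$ and
$\omega_C\otimes G^\vee$ are globally generated.

Let $\kq^\vee$ be the kernel of $H^0(G)\otimes\ko_X\to G$. Then $\kq$ is a
bundle of rank two with $c_1(\kq)=L$, $c_2(\kq)=r+1$ and $H^0(\kq^\vee)=0$.
Dualising gives
\[0\to H^0(G)^\vee\otimes\ko_X\to\kq\to\omega_C\otimes G^\vee\to0.\]
As $H^1(\ko_X)=0$, the space $V=H^0(\kq)$ has dimension $r+2$ and generates
$\kq$. Define $\ke$ by \eqref{eq: main}; it has the stated Chern classes.

Every curve on $X$ belongs to $|mL|$ for some $m\geq1$. So a non-zero section of
$\kq$ vanishing on a curve would give a non-zero section of
$\kq(-L)\cong\kq^\vee$. Hence $\ke$ is ample by Proposition~\ref{prop: ample}.
\end{proof}

\begin{exam}
For $r=4$ we get $c_1(\ke)^2=14<16$. More generally, the bundle
$\ke\boxtimes\ko(1)$ on $X\times\IP^{n-2}$ is ample and globally generated, with
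\[c_1^n=n(n-1)(2r-1)\,r^{n-2}.\]
So the inequality $c_1^n\geq r^n$ fails for all $n\geq2$ and all $r\geq2n(n-1)$.
\end{exam}

\section{Sharp bounds on surfaces}\label{sect: surfaces}
In this section $X$ is a surface with canonical divisor $K$, and $\ke$ is ample
and globally generated of rank $r\geq2$. We fix a sequence \eqref{eq: main} with
$\dim V=r+2$. We put $L=\det\ke=\det\kq$ and denote by $g$ the genus of a smooth
curve in $|L|$.

\subsection{Numerical preliminaries}
\begin{lem}\label{lem: wedge}
The kernel of $\bigwedge^2V\to H^0(L)$ contains no non-zero decomposable vector.
In particular, the image has dimension at least $2r+1$.
\end{lem}
\begin{proof}
Suppose that $v,w\in V$ are independent and $v\wedge w$ maps to zero. Then every
point of $X$ is a zero of some non-trivial combination of $v$ and $w$. So the
preimage under $f$ of a line in $|V|$ surjects onto $X$, which is impossible
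since $f$ is finite. The projectivised kernel thus misses the Grassmannian
$\mathrm{Gr}(2,V)$, which has dimension $2r$.
\end{proof}

\begin{lem}\label{lem: cases}
At least one of the following holds.
\begin{enumerate}
\item $X=\IP^2$ and $L=\ko(m)$ with $m\geq r$. If $m=r$, then
$\ke\cong\ko(1)^{\oplus r}$.
\item $X$ is a $\IP^1$-bundle over a curve.
\item $rK+L$ is nef.
\end{enumerate}
\end{lem}
\begin{proof}
The assertions in (1) follow from Lemma \ref{lem: curves} and the fact that a
bundle on $\IP^2$ which is trivial on all lines is trivial. If $X$ is neither
$\IP^2$ nor a $\IP^1$-bundle, then every $K$-negative extremal ray is spanned by
a $(-1)$-curve. On such a curve $rK+L$ is non-negative by
Lemma~\ref{lem: curves}, so the cone theorem gives (3).
\end{proof}

In case (2) we use the following notation. Let $q$ be the genus of the base, $F$
a fibre, and $C_0$ a section of minimal self-intersection $-e$. Recall that
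$e\geq -q$. The class $\sigma=C_0+\frac e2F$ has $\sigma^2=0$, and
$K\equiv-2\sigma+(2q-2)F$. Writing $L\equiv\alpha\sigma+\beta F$, we have
\begin{equation}\label{eq: ruled}
L^2=2\alpha\beta,\quad -K.L=2\beta-\alpha(2q-2),\quad
\alpha\geq r,\quad L.C_0=\beta-\tfrac12\alpha e\geq r.
\end{equation}

\subsection{The first Chern class}
\begin{thm}\label{thm: c1}
If $(X,\ke)\not\cong(\IP^2,\ko(1)^{\oplus r})$, then $L^2\geq4r-2$. If equality
holds, then $X$ is a K3 surface and $L$ is very ample.
\end{thm}
\begin{proof}
Assume $L^2\leq4r-2$. Since $(r+1)^2>4r-2$, case (1) of Lemma~\ref{lem: cases}
does not occur. Let $C\in|L|$ be general. By Lemma \ref{lem: wedge},
\begin{equation}\label{eq: restriction}
h^0(L|_C)\geq h^0(L)-1\geq2r.
\end{equation}

\emph{Step 1: $K.L\geq0$.} Suppose that $k=-K.L>0$. Then $L|_C$ is non-special
and $h^0(L|_C)=(L^2+k)/2$. So $L^2+k$ is even and at least $4r$, whence
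$k\geq2$.

Assume first that $rK+L$ is nef. Intersecting with $L$ gives $rk\leq L^2$, so
$k\leq3$. Squaring gives $r^2K^2\geq2rk-L^2>0$. By the Hodge index theorem
$L^2\leq K^2L^2\leq k^2$. For $k=2$ this contradicts $L^2\geq4r-2\geq6$. For
$k=3$ we get $3r\leq L^2=4r-3\leq9$, so $r=3$, $K^2=1$ and $L\equiv-3K$. Then
$X$ is a del Pezzo surface, and a smooth elliptic curve in $|-K|$ has $L$-degree
$r$. This contradicts Lemma~\ref{lem: curves}.

Now let $X$ be a $\IP^1$-bundle. From \eqref{eq: ruled} we get $\beta<2$, hence
$e<0$. Moreover $k\geq2$ gives $q\leq1$. So $q=1$, $e=-1$ and $\beta=k/2\geq1$.
As $C_0$ is elliptic, Lemma~\ref{lem: curves} gives $\beta+\alpha/2\geq r+1$.
Thus $L^2\geq4\beta(r+1-\beta)\geq4r$, a contradiction.

\emph{Step 2: $L^2=4r-2$, the curve $C$ is not hyperelliptic, and
$L|_C=\omega_C$.} By Step 1 we have $\deg L|_C\leq2g-2$, so Clifford's theorem
gives $h^0(L|_C)\leq L^2/2+1\leq2r$. Hence equality holds here and in
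\eqref{eq: restriction}. In particular $H^0(L)\to H^0(L|_C)$ is surjective. By
the equality case of Clifford's theorem, it remains to exclude that $C$ is
hyperelliptic and $L|_C$ is a multiple of the $g^1_2$.

In that case $|L|$ maps $X$ with degree two onto a surface of degree $2r-1$ in
$\IP^{2r}$. This is a surface of minimal degree other than the Veronese surface,
so it is covered by lines. Thus a very general point of $X$ lies on an
irreducible curve $\Gamma$ with $L.\Gamma\leq2$. By Lemma~\ref{lem: curves} we
have $r=L.\Gamma=2$ and $\Gamma$ is rational. A rational curve through a very
general point is free, so $K.\Gamma\leq-2$. The Hodge index theorem gives
$6\Gamma^2\leq4$. By adjunction $\Gamma$ is smooth with $\Gamma^2=0$, so it is a
fibre of a ruling. Every curve has $L$-degree at least two, so this ruling is a
$\IP^1$-bundle. But then $L.\Gamma=2$ implies that $L^2$ is divisible by $4$,
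whereas $L^2=6$.

\emph{Step 3: conclusion.} By Max Noether's theorem the maps
$\mathrm{Sym}^mH^0(L)\to H^0(\omega_C^m)$ are surjective. Hence
$H^1((m-1)L)\to H^1(mL)$ is injective for $m\geq1$, and Serre vanishing gives
$H^1(\ko_X)=H^1(L)=0$. The same surjections show, by induction on $m$, that
$\bigoplus_m H^0(mL)$ is generated in degree one. So $L$ is very ample.

Finally $K|_C$ is trivial and $H^1(K-L)=H^1(L)^\vee=0$, so $K$ is effective.
Since $K.L=0$, it is trivial.
\end{proof}

\subsection{The Segre number}
By Corollary \ref{cor: Laz} the degree $d=s_2(\ke)$ is at least $r+1$. We now
assume $d=r+1$. Then $q(X)=0$, and $f\colon Y=\IP(\ke)\to\IP^d$ is a cover of
degree $d\geq3$. Its Tschirnhausen bundle $\kt=(f_*\ko_Y/\ko_{\IP^d})^\vee$ has
rank $d-1$. It imposes two conditions on $g$ and $p=p_g(X)$.

\begin{prop}\label{prop: two equations}
In this situation
\begin{equation}\label{eq: first}
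[u^d]\,(1-u)^{g+p}(1+u)^p=0.
\end{equation}
If $p>0$, then also
\begin{equation}\label{eq: second}
[u^{d-2}]\,(1-u)^{g+p-4}(1+u)^p=0.
\end{equation}
\end{prop}
\begin{proof}
Writing coefficients as residues and substituting $t=u/(1+u)$ gives
\begin{equation}\label{eq: residue}
[t^m]\,(1-2t)^x(1-t)^{-y}=[u^m]\,(1-u)^x(1+u)^{y-x+m-1}.
\end{equation}
By \eqref{eq: incidence}, $Y\subset X\times\IP^d$ is the zero scheme of a regular
section of $\kq\boxtimes\ko(1)$. Pushing forward the Koszul complex, we obtain in
the Grothendieck group of $\IP^d$
\begin{equation}\label{eq: class}
[\kt^\vee]=p\,[\ko]-b\,[\ko(-1)]+a\,[\ko(-2)],
\end{equation}
where $a=\chi(-L)=g+p$ and $b=\chi(\kq^\vee)$. Comparing ranks gives
$b=a+p+1-d$. The total Chern class of $\kt^\vee$ is $(1-2t)^a(1-t)^{-b}$, and
$c_d(\kt^\vee)=0$ because the rank is $d-1$. By \eqref{eq: residue} this is
\eqref{eq: first}.

By Casnati and Ekedahl \cite[Theorem~2.1]{CE}, a Gorenstein cover of degree at
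least three embeds in the projectivisation of its Tschirnhausen bundle, with
$\ko(1)$ restricting to the relative dualising sheaf. Let
$\iota\colon Y\to\IP(\kt)$ be this embedding. Its normal bundle $\kn$ has rank
$d-2$.

Let $\omega\in H^{2,0}(Y)$ be the pullback of a non-zero holomorphic two-form on
$X$. The class $\iota_*\omega$ has type $(d,d-2)$. It vanishes, since the
cohomology of $\IP(\kt)$ is generated by divisors. Therefore
\[c_{d-2}(\kn)\cdot\omega=\iota^*\iota_*\omega=0.\]
Now $\omega\cdot\bar\omega$ is a non-zero multiple of the class of a fibre
$\Phi\cong\IP^{d-2}$ of $Y\to X$. So $c_{d-2}(\kn|_\Phi)=0$.

The normal bundle of $\Phi$ in $Y$ is trivial, and $f$ embeds $\Phi$ as a linear
subspace of codimension two. In particular $\omega_{Y/\IP^d}|_\Phi=\ko(2)$. The
relative Euler sequence of $\IP(\kt)$ now gives
\[ [\kn|_\Phi]=[\kt^\vee(2)|_\Phi]+2[\ko(1)]-3[\ko].\]
By \eqref{eq: class} we get $c(\kn^\vee|_\Phi)=(1-2t)^p(1-t)^{2-b}$. Then
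\eqref{eq: residue} yields $[u^{d-2}](1-u)^p(1+u)^{a-4}=0$. Replacing $u$ by
$-u$ gives \eqref{eq: second}.
\end{proof}

\begin{lem}\label{lem: polynomial}
Let $m\geq p\geq0$ and $1\leq j\leq m+p$ be integers, and put
$P=(1-u)^m(1+u)^p$. If $[u^j]P=0$ and $[u^{j+2}](1-u)^4P=0$, then $m+p=2j$.
\end{lem}
\begin{proof}
Write $P=\sum\gamma_\nu u^\nu$, with $\gamma_{-1}=0$, and put $\delta=p-m\leq0$
and $i=m+p-j\geq0$. The identity $(1-u^2)P'=(\delta-(m+p)u)P$ says that
\[(\nu+1)\gamma_{\nu+1}=\delta\gamma_\nu-(m+p-\nu+1)\gamma_{\nu-1}.\]
Since $\gamma_j=0$ and $\gamma_{m+p}\neq0$, this shows $\gamma_{j-1}\neq0$. It
also gives
\[\gamma_{j-2}=\frac{\delta}{i+2}\gamma_{j-1},\qquad
\gamma_{j+1}=-\frac{i+1}{j+1}\gamma_{j-1},\qquad
\gamma_{j+2}=\frac\delta{j+2}\gamma_{j+1}.\]
The second hypothesis reads
$\gamma_{j+2}-4\gamma_{j+1}-4\gamma_{j-1}+\gamma_{j-2}=0$. Substituting and
clearing denominators, we find
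\[(i-j)\bigl(4(i+2)(j+2)-\delta(i+j+3)\bigr)=0.\]
The second factor is positive, so $i=j$.
\end{proof}

\begin{thm}\label{thm: segre}
We have $c_1(\ke)^2-c_2(\ke)=r+1$ if and only if one of the following holds.
\begin{enumerate}
\item $r=2$ and $(X,\ke)\cong(\IP^2,\ko(1)^{\oplus2})$.
\item $X$ is a K3 surface, $c_1(\ke)^2=4r-2$ and $c_2(\ke)=3r-3$.
\end{enumerate}
\end{thm}
\begin{proof}
Both cases give equality. Conversely, assume $d=r+1$.

Suppose first that $p>0$. Then $K.L\geq0$, and $L^2\geq4r-2$ by
Theorem~\ref{thm: c1}. So $g\geq2r\geq4$. By Proposition
\ref{prop: two equations} we may apply Lemma \ref{lem: polynomial} with
$m=g+p-4$ and $j=d-2$, and we obtain $g+2p=2r+2$. Hence $p=1$ and $g=2r$, which
forces $L^2=4r-2$ and $K.L=0$. As $K$ is effective and $q(X)=0$, we are in
case (2).

Now suppose that $p=0$. Then \eqref{eq: first} says $\binom gd=0$, that is,
$g\leq r$. We go through the cases of Lemma~\ref{lem: cases}.

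Let $X=\IP^2$ and $L=\ko(m)$. If $m=r$, then $d=r(r+1)/2$, so $r=2$ and we are in
case (1). If $m>r$, then $\binom{m-1}2\leq r$ forces $m=r+1$ and $r\leq3$. So
$\ke$ has splitting type $(2,1,\dots,1)$ on every line. By the classification of
uniform bundles of rank at most three on $\IP^2$ \cite{VdV,Elencwajg}, it is
$\ko(2)\oplus\ko(1)^{\oplus(r-1)}$ or $T_{\IP^2}\oplus\ko(1)^{\oplus(r-2)}$.
These bundles have $d\geq6>r+1$.

If $X\neq\IP^2$ and $rK+L$ is nef, then Theorem~\ref{thm: c1} gives
\[2g-2\geq\frac{r-1}r\,L^2\geq\frac{(r-1)(4r-2)}r>2r-2,\]
contradicting $g\leq r$.

Finally let $X$ be a $\IP^1$-bundle, necessarily over $\IP^1$, so $e\geq0$. If
$\alpha=r$, then $\ke(-C_0)$ is trivial on all fibres and hence a pullback from
$\IP^1$. This gives $c_2(\ke)=(r-1)\beta$ and $d=(r+1)\beta>r+1$. So
$\alpha>r$. By \eqref{eq: ruled} we have $g=(\alpha-1)(\beta-1)$, so $g\leq r$
forces $\beta\leq2$. Then $\beta=r=2$ and $e=0$. Exchanging the rulings of
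$X=\IP^1\times\IP^1$ brings us back to the excluded case $\alpha=r$.
\end{proof}

\section{Triple solids which are scrolls over a surface}\label{sect: solids}
We finish by spelling out the case $r=2$. Let $W\subset\IP^4$ be a smooth
hyperplane section of the Grassmannian of lines in $\IP^3$, so that $W$ is a
quadric threefold. The members of $W$ passing through a point $z\in\IP^3$ form a
line $\ell_z\subset W$, and every line of $W$ arises in this way.

\begin{exam}\label{exam: sextic}
Let $X\subset W$ be a smooth intersection with a cubic hypersurface, so that $X$
is a sextic K3 surface. Assume that $X$ contains no line, as is the case for a
very general cubic. The variety
\[Y=\{(x,z)\in X\times\IP^3\mid z\text{ lies on the line }x\}\]
is a $\IP^1$-bundle over $X$. Its fibre over $z\in\IP^3$ is $X\cap\ell_z$, which
has length three. Thus $Y\to\IP^3$ is a triple cover.
\end{exam}

\begin{thm}
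Let $Y$ be the projectivisation of a rank two bundle on a smooth projective
surface $X$, and let $f\colon Y\to\IP^3$ be finite of degree three. Then either
$(Y,f^*\ko(1))\cong(\IP^2\times\IP^1,\ko(1,1))$, or $f$ is one of the covers of
Example~\ref{exam: sextic}.
\end{thm}
\begin{proof}
The first step is taken from \cite[Section~3]{LN23}. Write $H=f^*\ko(1)$ as
$a\xi+\Delta$, where $\xi$ is tautological, $a\geq1$ and $\Delta$ is pulled back
from $X$. Then $3=a^3\xi^3+3a^2\xi^2\Delta+3a\xi\Delta^2$. So $a$ divides $3$,
and $a=3$ is impossible modulo $9$. Hence $Y=\IP(\ke)$ with $\ko(1)=H$, where
$\ke$ is ample and globally generated with $s_2(\ke)=3$. Moreover $f$ comes from
a sequence \eqref{eq: main} with $\dim V=4$.

By Theorem \ref{thm: segre} we may assume that $X$ is a K3 surface with $L^2=6$.
Then $h^0(L)=5$, and $L$ is very ample by Theorem~\ref{thm: c1}. By
Lemma~\ref{lem: wedge} the map $\bigwedge^2V\to H^0(L)$ is surjective, and its
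kernel is spanned by an indecomposable vector. So \eqref{eq: main} embeds $X$ in
a smooth hyperplane section $W$ of the Grassmannian. A divisor of degree six on
$W$ is cut out by a cubic. Finally $X$ contains no line, because the fibres
$X\cap\ell_z$ of $f$ are finite.
\end{proof}

\end{document}
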